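\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{obs}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}

\title{Rotational Chaos in the Driven Pendulum from One Lower Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Capi\'nski, Llavayol and Passeggi proved that the driven pendulum has a rotational horseshoe at explicit parameter values. They also located its instability region and estimated its rotation set. Their proof combines validated integration with a deep theorem on annulus homeomorphisms. We derive the same result from elementary comparison arguments, Birkhoff's graph theorem, and one lower solution, given by $41$ numbers that can be checked with a pocket calculator. We also obtain a horseshoe on the whole of the parameter interval of which they validated $96.55\%$.
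\end{abstract}

\maketitle

\section{Introduction}

A rotational horseshoe allows one to prescribe, period after period, how many turns a forced pendulum makes; see Hubbard \cite{Hub} for this point of view. Proving that one exists for given parameters, away from any perturbative regime, is usually a task for a computer.

The driven pendulum is the equation
\begin{equation}\label{eq:pend}
\ddot x=-\frac g\ell\sin x+A\sin(\omega_0t).
\end{equation}
Put $y=\dot x$, and let $f$ be the map of the annulus $\A=(\R/2\pi\Z)\times\R$ that advances solutions from time $0$ to time $2\pi/\omega_0$. The following is the main theorem of Capi\'nski, Llavayol and Passeggi \cite{CLP}.

\begin{thma}
Let $g=1.5$, $A=0.5$ and $\ell=\omega_0=1$. Then $f$ has a rotational horseshoe. It lies in an instability region $\I$ that meets the projections of both boxes
\begin{equation}\label{eq:boxes}
[2.8916,3.2231]\times[0.4831,0.5953],\qquad
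[1.7910,2.0412]\times[-2.6007,-2.3302].
\end{equation}
For a suitable lift $F$, the rotation set $\rho_\I(F)$ contains $[0,2]$, and so has length at least $2$. Every rational number in $[0,2]$ is the rotation number of a periodic orbit contained in $\I$.
\end{thma}

The proof in \cite{CLP}, the only one we know of, encloses the images of two discs and two connecting orbits by interval integration. It then applies a criterion of Passeggi and Pir\'an \cite{PP}, which rests on the forcing theory of Le Calvez and Tal \cite{LCT}. We use none of these. We construct a single lower solution of \eqref{eq:pend}, and it yields the horseshoe, the periodic orbits and the position of $\I$.

\begin{obs}
Some arithmetic remains: forty three-term inequalities between the numbers of Table~\ref{table}, and two elementary integrals. Each can be checked separately. No error has to be propagated along an orbit, because a lower solution may err in one direction at every step.
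\end{obs}

\begin{obs}
The criterion used in \cite{CLP} gives a horseshoe for some power of $f$. Ours is a horseshoe for $f$ itself, with an explicit rectangle.
\end{obs}

Our criterion also settles the second result of \cite{CLP}, proved there for over $96.55\%$ of the values of $A$ below.

\begin{thmb}
Let $g=\ell=\omega_0=1$. Then $f$ has a rotational horseshoe for every $A\in[1,1.5]$.
\end{thmb}

\subsection{Physical interpretation and earlier work}

A lower solution is a motion of the pendulum assisted by an extra torque and by kicks, all in the positive direction. Such assistance can carry the pendulum upwards across an invariant circle, but never downwards. Our assisted motion starts at the first box, makes almost two turns, stops short of the upright position, and swings back through the second box. Since it reverses in spite of the assistance, invariant circles have to stay out of its way.

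The underlying ideas are classical. Angenent \cite{An} used sub- and supersolutions to produce chaotic orbits of twist maps. Excluding invariant circles by a finite computation based on Birkhoff's theorem goes back to MacKay and Percival \cite{MP}, and Jungreis \cite{Ju} did so through the ordering of orbits. Our horseshoe criterion is a form of Wa\.zewski's principle, close to the isolating segments of Srzednicki and W\'ojcik \cite{SW}. For a variational approach to chaos in the forced pendulum see \cite{BS}. The position of our lower solution was suggested by a connecting orbit reported in \cite{CLP}.

\medskip
\noindent\textbf{AI disclosure.} This paper was written by an AI system. No code was run, and all the data needed to check the proofs are printed below.

\section{Preliminaries}

From now on $\ell=\omega_0=1$. We measure the angle from the upright position, $\theta=x-\pi$, so that \eqref{eq:pend} becomes
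\begin{equation}\label{eq:ode}
\theta''=G(t,\theta):=g\sin\theta+A\sin t .
\end{equation}
If $z(t)$ is a solution, so are $-z(-t)$ and $z(5\pi-t)$. Let $F_0$ be the time-$2\pi$ map of the $(\theta,y)$-plane; it is a lift of $f$.

By Sturm comparison, if $0<\tau<\pi/\sqrt g$ and $z(t)$ is fixed, then $z(t+\tau)$ is an increasing function of $z'(t)$, onto $\R$, with derivative bounded away from zero. We call this the \emph{twist property}. In the coordinates $(\theta,y+A\cos t)$ the flow is Hamiltonian on $\A$. Hence the period map from any initial time is a finite composition of exact area-preserving positive twist maps.

We use the definition of horseshoe from \cite{CLP}. Let $R\subset\R^2$ be a topological rectangle with consecutive sides $v_1,h_1,v_2,h_2$, and put $R_j=R+(2\pi j,0)$. A \emph{Markovian intersection} of $F_0(R)$ with $R_j$ is a component of $F_0(R)\cap R_j$ with two properties. It misses $F_0(v_1\cup v_2)$, and its boundary contains a subarc of $F_0(h_1)$ and a subarc of $F_0(h_2)$, each joining $v_1+(2\pi j,0)$ to $v_2+(2\pi j,0)$ in $R_j$. Markovian intersections for two values of $j$ form a \emph{rotational horseshoe}; a change of lift only shifts $j$. The invariant set $\Lambda$ of the horseshoe consists of the orbits that stay in the projections of these components. A region \emph{contains the horseshoe} if it contains $\Lambda$ together with its stable and unstable sets.

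Rotation is counted in turns per period. The \emph{rotation set} $\rho_K(F)$ of an invariant set $K$ is the closed set of limits of $\mathrm{pr}_1(F^{n_k}(p_k)-p_k)/(2\pi n_k)$, where $n_k\to\infty$ and the $p_k$ project into $K$. For $F_0$, the rotation number of a solution $z$ is $\lim z(t)/t$.

An \emph{invariant circle} is an $f$-invariant essential simple closed curve. An \emph{instability region} is an essential annulus that is a component of the complement of the union of all invariant circles.

\begin{thm}[Birkhoff; see {\cite[Chapter I]{He}} and {\cite[Appendix]{Ma}}]\label{t:birk}
Consider a finite composition of exact area-preserving positive twist maps of $\A$. If an invariant open annulus contains a neighbourhood of one end and misses a neighbourhood of the other, then its boundary is a Lipschitz graph over $\R/2\pi\Z$. In particular, every invariant circle is such a graph.
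\end{thm}

Let $\Gamma$ be an invariant circle, and call the solutions that start on it \emph{$\Gamma$-solutions}. By Theorem~\ref{t:birk}, its image at time $t$ is a graph $y=\varphi_\Gamma(t,\theta)$. Thus exactly one $\Gamma$-solution passes through each point $(t,\theta)$. We write $\lambda_\Gamma(t,\theta)$ for the position of this solution at time $0$. The function $\lambda_\Gamma$ is continuous, and increasing in $\theta$. All $\Gamma$-solutions have the same rotation number $\rho(\Gamma)$.

The difference $\xi$ of two $\Gamma$-solutions never vanishes and satisfies $|\xi''|\le g|\xi|$. The Riccati equation for $\xi'/\xi$ then gives $|\xi'|\le\sqrt g\,|\xi|$, so the invariant circles are uniformly Lipschitz. They therefore form a closed family, stable under pointwise minima and maxima, on which $\rho$ is continuous. Circles with different rotation numbers are disjoint and are ordered as these numbers are.

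\begin{obs}
In \cite{CLP} the instability region is described as the smallest open annulus containing the stable and unstable sets of the horseshoe, an annulus which is invariant and essential. This is the same region. Indeed, instability regions of $f$ are bounded \cite{Le}. By Theorem~\ref{t:birk}, an invariant essential open subannulus of such a region is bounded by invariant circles, and hence is the whole region.
\end{obs}

\section{Underlying Theoretical Results}

In this section $g,A>0$ are arbitrary.

\begin{definition}
A \emph{lower solution} of \eqref{eq:ode} is a continuous, piecewise analytic function $a$ such that $a''>G(t,a)$ on each closed piece and $a'(t-)\le a'(t+)$ at each break point. For an \emph{upper solution} both inequalities are reversed.
\end{definition}

The maximum of two lower solutions is a lower solution. The next lemma follows at once from Taylor's formula, and its mirror image holds for upper solutions.

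\begin{lemma}\label{l:touch}
Let $a$ be a lower solution and $z$ a solution with $z(t_0)=a(t_0)$. If $z'(t_0)\le a'(t_0+)$, then $z<a$ just after $t_0$. If $z'(t_0)\ge a'(t_0-)$, then $z<a$ just before $t_0$. In particular, no solution touches $a$ from above at an interior time.
\end{lemma}

\begin{thm}\label{t:horse}
Let $0<c<\pi$ and $s\in\R$. Suppose that for $j=0,1$ there is a lower solution $a_j$ on $[0,2\pi]$ with
\begin{gather*}
a_j(0)=-c,\qquad a_j(2\pi)=2\pi j-c,\qquad a_j'(2\pi-)\le s\le a_j'(0+),\\
a_j(t)+a_j(2\pi-t)<2\pi j\quad\text{for all }t.
\end{gather*}
Then $f$ has a rotational horseshoe, with Markovian intersections for $j=0,1$. Moreover, every rational number in $[-1,1]$ is the rotation number, for $F_0$, of a periodic orbit.
\end{thm}

\begin{proof}
The function $b_j(t)=2\pi j-a_j(2\pi-t)$ is an upper solution, and
\[
b_j>a_j,\qquad b_j(0)=c,\qquad b_j(2\pi)=2\pi j+c,\qquad b_j'(0+)\le s\le b_j'(2\pi-).
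\]
Call the region between the graphs of $a_j$ and $b_j$ the $j$-th \emph{corridor}. Since $G$ is bounded, we can choose $M>|s|$ such that a solution whose speed reaches $M$ during $[0,2\pi]$ is always faster than all the $a_j,b_j$ and cannot stay in a corridor. Let $R=[-c,c]\times[-M,M]$, with sides
\begin{align*}
v_1&=\{y=-M\}\cup\{\theta=-c,\ y\le s\},& h_1&=\{\theta=c,\ y\le s\},\\
v_2&=\{y=M\}\cup\{\theta=c,\ y\ge s\},& h_2&=\{\theta=-c,\ y\ge s\}.
\end{align*}

Fix $j$. Split $R$ into the compact set $K$ of points whose solution $z$ stays in the corridor, and the sets $E^-$ and $E^+$ of points whose solution first leaves it through $a_j$ and through $b_j$, respectively. By Lemma~\ref{l:touch} and the choice of $M$, we have $v_1\subset E^-$, $v_2\subset E^+$ and $F_0(K)\subset R_j$. Define
\[
\Phi=z(2\pi)-2\pi j\ \text{ on }K,\qquad \Phi=\pm c\ \text{ on }E^\pm .
\]

By Lemma~\ref{l:touch}, a solution can touch the boundary of the corridor without leaving it only at $t=0$ or $t=2\pi$, and there the contact is transversal. This has three consequences.
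\begin{itemize}
\item The sets $E^\pm$ are open in $R$. Near $K$, a solution stays in the corridor if and only if $|z(2\pi)-2\pi j|\le c$, and $\Phi$ is the truncation of $z(2\pi)-2\pi j$ to $[-c,c]$. So $\Phi$ is continuous.
\item For the same reason, $K$ is open and closed in $R\cap F_0^{-1}(R_j)$.
\item A point of $K$ with $\Phi=c$ has $z'(2\pi)>b_j'(2\pi-)\ge s$, so $F_0$ maps it into $v_2+(2\pi j,0)$. Likewise, points of $K$ with $\Phi=-c$ are mapped into $v_1+(2\pi j,0)$.
\end{itemize}

For a component $U$ of $\{|\Phi|<c\}$, let $\Phi_U:R\to\R/2c\Z$ equal $\Phi$ on $U$ and $c$ elsewhere. This map is continuous, and constant on $v_1\cup v_2$. It therefore has the same degree along $h_1$ as along $h_2$, both oriented from $v_1$ to $v_2$. The degree along $h_i$ counts, with signs, the subarcs with interior in $U$ on which $\Phi$ runs from one of $\pm c$ to the other. These degrees sum to $1$ over all $U$. So for some $U$, both $h_1$ and $h_2$ contain such a subarc. The component of $F_0(R)\cap R_j$ containing $F_0(\overline U)$ has the images of these subarcs in its boundary. It lies in $F_0(K)$, so it misses $F_0(v_1\cup v_2)$. It is a Markovian intersection.

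Now let $0\le p\le q$, and take a word of length $q$ in the symbols $0,1$ with $p$ ones. Repeat it periodically and concatenate translates of the corresponding corridors. The conditions on $s$ ensure that we get a lower solution $a$ and an upper solution $b>a$ on $\R$, both increasing by $2\pi p$ in time $2\pi q$. Between them lies a solution $z$ with $z(t+2\pi q)=z(t)+2\pi p$. This is the classical theorem on lower and upper solutions \cite[Chapter I]{DH}. (Solve $z''-z=G(t,\hat z)-\hat z$ by Schauder's theorem, where $\hat z$ is the truncation of $z$ to $[a,b]$; neither $a-z$ nor $z-b$ can have a positive maximum.) Finally, $z(5\pi-t)$ has rotation number $-p/q$.
\end{proof}

\subsection{Application to invariant circles}

\begin{lemma}\label{l:slide}
Let $\Gamma$ be an invariant circle and $a$ a lower solution on an interval. Then $L(t)=\lambda_\Gamma(t,a(t))$ is strictly decreasing up to some time $t_*$ and strictly increasing afterwards; one of the two parts may be empty. Moreover,
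\[
\varphi_\Gamma(t,a(t))>a'(t+)\ \text{ for }t<t_*,\qquad
\varphi_\Gamma(t,a(t))<a'(t-)\ \text{ for }t>t_* .
\]
\end{lemma}

\begin{proof}
At an interior local maximum of $L$, a $\Gamma$-solution would touch $a$ from above. So $L$ has none, which gives the first claim. The $\Gamma$-solution through $(t,a(t))$ lies above $a$ just after $t$ if $t<t_*$, and just before $t$ if $t>t_*$. Lemma~\ref{l:touch} gives the inequalities.
\end{proof}

\section{Strategy}

In this section $g=1.5$ and $A=0.5$. The results above reduce Theorem~A to finding one function.

\begin{corollary}\label{c:main}
Theorem~A holds if there is a lower solution $\alpha$ on $[0,5\pi]$ such that
\begin{enumerate}
\item $\alpha(5\pi-t)=\alpha(t)$;
\item $\alpha<4\pi$ everywhere, $\alpha<2\pi$ on $[0,\pi]$, and $\alpha(2\pi)>3\pi$;
\item $\alpha(0)=-0.167$ and $\alpha'(0+)>0.4831$;
\item $\alpha(\pi)=5.13407$ and $\alpha'(\pi+)>2.3302$.
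\end{enumerate}
\end{corollary}

\begin{proof}
\emph{The horseshoe.} Put $c=4\pi-\alpha(2\pi)\in(0,\pi)$, $s=\alpha'(2\pi+)$ and
\[
a_j(t)=\max\{\alpha(t+2\pi)-4\pi,\ \alpha(t)-4\pi+2\pi j\},\qquad 0\le t\le2\pi,\quad j=0,1 .
\]
The first entry is the larger one at $t=0$, since $\alpha(0)<0$. The second is the larger one at $t=2\pi$, since $\alpha(4\pi)=\alpha(\pi)<2\pi$. Hence $a_j$ has the end values and slopes required in Theorem~\ref{t:horse}. By (2), $a_j<2\pi j$ everywhere and $a_1<0$ on $[0,\pi]$, which gives the remaining hypothesis. We obtain a rotational horseshoe, and periodic orbits of every rational rotation number in $[-1,1]$.

\emph{The instability region.} Let $\Gamma$ be an invariant circle, and apply Lemma~\ref{l:slide} to $\alpha$. Suppose first that $t_*\ge5\pi/2$. The $\Gamma$-solution with $z(0)=0>\alpha(0)$ then satisfies $z(2\pi)>\alpha(2\pi)>3\pi$. This solution is odd, because $-z(-t)$ has the same initial data. So it makes more than three turns between the times $-2\pi$ and $2\pi$, which forces $\rho(\Gamma)\ge3/2$. The reflection $t\mapsto5\pi-t$ fixes $\alpha$ and turns the $\Gamma$-solutions into those of a circle with the opposite rotation number. Hence $t_*\le5\pi/2$ implies $\rho(\Gamma)\le-3/2$. Call $\Gamma$ \emph{positive} in the first case and \emph{negative} in the second. Lemma~\ref{l:slide} at $t=0$ and at $t=4\pi$ gives
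\begin{equation}\label{eq:outside}
\begin{aligned}
\varphi_\Gamma(0,\alpha(0))&>0.4831&&\text{if $\Gamma$ is positive},\\
\varphi_\Gamma(0,\alpha(\pi))&<-2.3302&&\text{if $\Gamma$ is negative}.
\end{aligned}
\end{equation}

The open annulus $\I$ between the highest negative circle and the lowest positive one is an instability region. (If there were no circle of one kind, $\I$ would extend to the corresponding end.) A solution that starts above a circle $\Gamma$ is faster than every $\Gamma$-solution it meets. So a solution starting on or above a positive circle has $\liminf_{t\to\infty} z(t)/t\ge3/2$, and symmetrically for negative circles.

It follows that $\I$ contains our periodic orbits. It also contains $\Lambda$, whose orbits advance by $0$ or $1$ turns per period. Being open and invariant, $\I$ contains the stable and unstable sets of $\Lambda$ as well. Since rotation sets are closed, $\rho_\I(F_0)\supset[-1,1]$. For the lift $F=F_0+(2\pi,0)$ this interval becomes $[0,2]$.

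\emph{The boxes.} For $u=\alpha(0)$ or $u=\alpha(\pi)$, let $\gamma(t)=u-\frac15\sin t$. With $\sigma=\frac15\sin t$ we have
\[
\gamma''-G(t,\gamma)=-\tfrac32\bigl(\sin(u-\sigma)+\sigma\bigr)\ge-\tfrac32\bigl(\sin(u-\tfrac15)+\tfrac15\bigr)>0 .
\]
Thus $\gamma$ is a bounded lower solution on $\R$. If $\Gamma$ is positive, then $\lambda_\Gamma(t,\gamma(t))\to-\infty$ as $t\to+\infty$. So $t_*=+\infty$ in Lemma~\ref{l:slide}, and $\varphi_\Gamma(0,u)>-\frac15$. In the same way, $\varphi_\Gamma(0,u)<-\frac15$ if $\Gamma$ is negative.

Together with \eqref{eq:outside}, this places $(\alpha(0),0.4831)$ and $(\alpha(\pi),-2.3302)$ in $\I$. In the coordinates $(x,y)$ these are the points $(2.9745\ldots,\,0.4831)$ and $(1.9924\ldots,\,-2.3302)$, which belong to the boxes \eqref{eq:boxes}.
\end{proof}

\subsection{Implementation}

Let $h=\pi/16$ and $t_n=nh$. Given numbers $\theta_n$, put $G_n=G(t_n,\theta_n)$ and
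\begin{equation}\label{eq:res}
r_n=\frac{\theta_{n+1}-2\theta_n+\theta_{n-1}}{h^2}-\frac{G_{n-1}+10\,G_n+G_{n+1}}{12}.
\end{equation}
This is the residual of Numerov's classical scheme. By the twist property, consecutive points $(t_n,\theta_n)$ are joined by a unique solution.

\begin{lemma}\label{l:num}
If $|\theta_n-\theta_{n-1}|\le3h$ and $r_n>0.003$, then the solution joining $\theta_n$ to $\theta_{n+1}$ has greater velocity at $t_n$ than the solution joining $\theta_{n-1}$ to $\theta_n$.
\end{lemma}

\begin{proof}
Let $z$ be the latter solution, continued up to $t_{n+1}$. Since $|z''|\le2$, we have $|z'|\le3+3h<3.6$ on $[t_{n-1},t_{n+1}]$. Differentiating \eqref{eq:ode} gives $|z'''|\le5.9$, $|z^{(4)}|\le23$ and
\[
z^{(6)}=\tfrac32\Bigl[(z'^4-3z''^2-4z'z''')\sin z+(z^{(4)}-6z'^2z'')\cos z\Bigr]+\tfrac12\sin t .
\]
Hence $|z^{(6)}|\le\frac32\sqrt{265^2+179^2}+\frac12<481$. By Taylor's formula, the residual \eqref{eq:res} of the values of $z$ equals
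\[
\frac1{h^2}\int_{-h}^hk(h-|\tau|)\,z^{(6)}(t_n+\tau)\,d\tau,\qquad k(u)=\frac{u^5}{120}-\frac{h^2u^3}{72}\le0 .
\]
Its modulus is at most $481h^4/240<0.003<r_n$. The residual is an increasing function of $\theta_{n+1}$, because $gh^2<12$. Therefore $z(t_{n+1})<\theta_{n+1}$, and the twist property finishes the proof.
\end{proof}

Table~\ref{table} lists our choice of $\theta_0,\dots,\theta_{40}$, which we extend by $\theta_{80-n}=\theta_n$. It was found by running the scheme forward with a residual slightly above $0.003$.

\begin{table}[ht]
\small
\[
\begin{array}{r|r|r|r||r|r|r|r}
n&\theta_n&G_n&10^3r_n&n&\theta_n&G_n&10^3r_n\\\hline
0&-0.16700&-0.24934&&21&7.05134&0.62648&3.24\\
1&-0.07530&-0.01530&3.14&22&7.44251&0.91286&3.27\\
2&0.01592&0.21522&3.28&23&7.86839&1.00945&3.22\\
3&0.11558&0.45077&3.34&24&8.33243&0.83157&3.29\\
4&0.23279&0.69959&3.24&25&8.82769&0.35296&3.26\\
5&0.37716&0.96816&3.31&26&9.33603&-0.32899&3.35\\
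6&0.55905&1.25751&3.15&27&9.83182&-1.00958&3.24\\
7&0.78957&1.55547&3.36&28&10.28944&-1.49487&3.35\\
8&1.08009&1.82300&3.11&29&10.69043&-1.70849&3.22\\
9&1.44065&1.97771&3.24&30&11.02642&-1.69063&3.34\\
10&1.87681&1.89225&3.33&31&11.29782&-1.52955&3.28\\
11&2.38489&1.44553&3.24&32&11.51058&-1.30543&3.26\\
12&2.94768&0.64260&3.25&33&11.67317&-1.07108&3.16\\
13&3.53493&-0.29712&3.15&34&11.79453&-0.85484&3.26\\
14&4.11146&-1.04587&3.17&35&11.88296&-0.66938&3.35\\
15&4.64906&-1.39945&3.32&36&11.94560&-0.51894&3.13\\
16&5.13407&-1.36860&3.17&37&11.98824&-0.40395&3.23\\
17&5.56726&-1.08202&3.33&38&12.01532&-0.32343&3.28\\
18&5.95927&-0.66876&3.36&39&12.02995&-0.27620&3.18\\
19&6.32576&-0.21394&3.30&40&12.03395&-0.26143&56.39\\
20&6.68410&0.23184&3.27&41&12.02995&-0.27620&
\end{array}
\]
\caption{The nodes of the lower solution. The $\theta_n$ are exact. The other entries are accurate to one unit in the last digit. Here $G_n=1.5\sin\theta_n+0.5\sin(n\pi/16)$ and $h^{-2}=25.93822\ldots$}
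\label{table}
\end{table}

\begin{proof}[Proof of Theorem A]
Join the points $(t_n,\theta_n)$, $0\le n\le80$, by solutions. The resulting function on $[0,5\pi]$ is symmetric about $t_{40}=5\pi/2$. The largest step is $\theta_{13}-\theta_{12}=0.58725<3h$, and $r_n>0.003$ for $1\le n\le40$. By Lemma~\ref{l:num} and symmetry, the velocity jumps strictly upwards at every interior node. Each piece is within $h^2/4<0.01$ of its chord, so conditions (1) and (2) of Corollary~\ref{c:main} hold.

For (3) and (4), let $(n,y)$ be $(0,\,0.4831)$ or $(16,\,2.3302)$. Let $z$ be the solution with $z(t_n)=\theta_n$ and $z'(t_n)=y$. For $0\le\tau\le h$ we have $G(t_n+\tau,\theta_n+y\tau)<0$, and both $z(t_n+\tau)$ and $\theta_n+y\tau$ stay in an interval on which the sine is increasing. So $z$ stays below the line $\theta_n+y\tau$, and
\begin{align*}
z(t_{n+1})&\le\theta_n+yh+\int_0^h(h-\tau)\,G(t_n+\tau,\theta_n+y\tau)\,d\tau\\
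&=\theta_n+yh+\frac{3}{2y^2}\bigl(\sin\theta_n+yh\cos\theta_n-\sin(\theta_n+yh)\bigr)+\frac{\cos t_n}2(h-\sin h).
\end{align*}
This is less than $-0.0754<\theta_1$ for $n=0$, and less than $5.5669<\theta_{17}$ for $n=16$. By the twist property, our function leaves $t_n$ with velocity greater than $y$.

Finally, join the same points by solutions of $\theta''=G(t,\theta)+\varepsilon$ instead. For small $\varepsilon>0$ the symmetry and all the strict inequalities persist. This gives a lower solution $\alpha$ satisfying the hypotheses of Corollary~\ref{c:main}.
\end{proof}

\section{Parameters Exploration}

For Theorem~B an energy estimate replaces the table.

\begin{proof}[Proof of Theorem B]
Let $g=1$ and $\kappa=A/2\in[\frac12,\frac34]$. The substitution $\theta=w-\kappa\sin t$ turns \eqref{eq:ode} into
\[
w''=\sin w+D(\kappa\sin t,w),\qquad D(\delta,w)=\delta+\sin(w-\delta)-\sin w .
\]
The function $D$ increases with $\delta$ and vanishes at $\delta=0$. The constant $c=\pi/3$ is an upper solution of this equation, since $\sin(c+\frac34)>\frac34$.

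Let $w$ be the solution with $w(0)=c$ and $w'(0)=0$, and put $W=\frac12w'^2+\cos w$. While $w'>0$ we have $dW/dw=D$, so $W$ increases until $t=\pi$. We follow $w$ through four stages, using
\[
\int D(\delta,w)\,dw=\delta w+\cos w-\cos(w-\delta).
\]
\begin{enumerate}
\item Since $W\ge\frac12$, the solution reaches $\pi$ by the time $\int_{\pi/3}^\pi(1-2\cos w)^{-1/2}dw<2.16$. (This is the complete elliptic integral of modulus $\sqrt3/2$, equal to $2.1565\ldots$) Since $w''\le\frac74$, it reaches $2$ after time $1.04$. So $\kappa\sin t\ge0.4$ while $2\le w\le\pi$, and $W>1.26$ at $w=\pi$.
\item For $\pi\le w\le4$ we have $w'>1.956$, so $t<2.6$ and $\kappa\sin t\ge0.25$. Hence $W>1.67$ at $w=4$.
\item For $4\le w\le4.9$ we have $w'>1.72$, so $t<3.13<\pi$, and still $W>1.67$.
\item For $4.9\le w\le2\pi+c$ we have $D\ge D(-\frac34,w)$. This lower bound is negative and its integral exceeds $-0.48$. So $W>1.19$, and $w'^2>0.38+0.8(w-2\pi)^2$. Integrating, the stage lasts less than $2.97$, and $w$ passes $2\pi-c$ before time $3.7$.
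\end{enumerate}
Thus $w$ increases to $2\pi+c$ before time $6.1<2\pi$. These conclusions persist if a small constant is subtracted from the right-hand side of the equation, which makes $w$ an upper solution.

Let $w_0=c$. Let $w_1$ follow $w$ until it reaches $2\pi+c$, and be constant afterwards. Both are upper solutions on $[0,2\pi]$ with zero slope at the ends. We claim that $w_1(t)+w_1(2\pi-t)>2\pi$; it is enough to take $t\le\pi$. For $t\le2.16$, the first term is at least $c$ and the second exceeds $2\pi-c$. For $2.16\le t\le\pi$, both terms exceed $\pi$. Therefore
\[
a_j(t)=2\pi j-w_j(2\pi-t)-\kappa\sin t,\qquad j=0,1,
\]
are lower solutions of \eqref{eq:ode} that satisfy the hypotheses of Theorem~\ref{t:horse} with $s=-\kappa$.
\end{proof}

\end{document}
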